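\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Rationality of fibred threefolds with endomorphisms]
{A short proof of Zhang's rationality theorem for fibred threefolds with endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De-Qi Zhang proved that a rationally connected Mori fibre threefold over a curve or a
surface is rational if it has an endomorphism ramified along a divisor. We give a short
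proof which uses no classification of surface endomorphisms and no periodic points.
We also recover his theorems on smooth Fano threefolds and on threefolds with big
anti-canonical divisor.
\end{abstract}

\maketitle

\section{Introduction}

Varieties are defined over $\C$ unless another field is named.
Our purpose is to give a simpler proof of Theorem \ref{Rat}, due to Zhang \cite{Zh12}.
For completeness we also prove Theorems \ref{Fano} and \ref{Big}, the other two results
in the introduction of \cite{Zh12}.

\begin{theorem}\label{Rat}
Let $X$ be a rationally connected, $\Q$-factorial, terminal projective threefold, and let
$\pi : X \to Y$ be the contraction of a $K_X$-negative extremal ray, where $Y$ is a curve or a
surface. Let $f$ be a surjective endomorphism of $X$ with $\deg f > 1$.
If $X$ is Gorenstein, or $K_X^3 \ne 0$, or the ramification divisor $R_f$ is nonzero,
then $X$ is rational.
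\end{theorem}

\begin{theorem}\label{Fano}
An irrational smooth Fano threefold has no surjective endomorphism of degree $> 1$.
\end{theorem}

The main case of Theorem \ref{Rat} is that of a conic bundle. A power of $f$ then induces an
endomorphism $h$ of the surface $Y$, and the discriminant curve $D$ satisfies
$h^{-1}(D) \subseteq D$. Zhang applies the ramification formula to the effective class
$K_Y + D$. This shows that $h$ is unramified in codimension one away from $D$, but says
nothing along $D$. He continues with Nakayama's classification of normal surfaces with
endomorphisms, the Mori--Prokhorov theorem that $Y$ is Du Val, a study of two fibrations
on $Y$, and Fakhruddin's theorem on periodic points.

Our observation is that \emph{the coefficient of $D$ can be taken smaller than one}.
If $X$ is irrational, then $K_Y + \frac34 D$ is already pseudo-effective. For this class the
ramification formula detects all of $R_h$, including the part along $D$, and gives $R_h = 0$
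at once. One intersection number on one singular fibre then gives $R_f = 0$.
None of the four tools just listed is needed, nor are standard models of conic bundles,
and the cases $\deg h = 1$ and $\deg h > 1$ need not be separated.
A del Pezzo fibration is reduced to a conic bundle through the second extremal ray, as in
\cite[\S 3]{Zh12}. Here a count of lines replaces the case division and the periodic fibres
used there.

\begin{theorem}\label{Big}
Let $f$ be a surjective endomorphism, of degree $q^3 > 1$, of a $\Q$-factorial terminal
projective threefold $X$ with $-K_X$ big. Let
$X = X_0 \dashrightarrow \cdots \dashrightarrow X_t$ be a sequence of $K$-negative divisorial
contractions and flips, where $X_t$ has no $K$-negative extremal ray of birational type.
After $f$ and $q$ are replaced by a suitable power, the following hold.
\begin{itemize}
\item[(1)] $f$ induces a morphism $f_i : X_i \to X_i$ for each $i$.
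\item[(2)] $X_t$ has a $K$-negative extremal contraction $X_t \to Y$ with $\dim Y \le 2$,
and $f_t$ descends to $Y$.
\item[(3)] If $Y$ is a point, then $X_t$ is $\Q$-Fano of Picard number one, and each $f_i$ is
polarized, with $f_i^* = q \id$ on $N^1(X_i)$.
\item[(4)] If there is a klt pair $(X, \Theta)$ with $-(K_X + \Theta)$ nef and big, then for each
$i$ there is a klt pair $(X_i, \Theta_i)$ with $-(K_{X_i} + \Theta_i)$ ample.
\end{itemize}
\end{theorem}

Theorem \ref{Big} is not used for the other two theorems. Its proof in \ref{pfBig} is a shortened
form of Zhang's, without the appeal to entropy and Salem numbers. The deduction of
Theorem \ref{Fano} from Theorem \ref{Rat} is his.

Among later works, Meng, Zhang and Zhong \cite{MZZ} classify the smooth Fano threefolds with a
non-isomorphic surjective endomorphism, and so reprove Theorem \ref{Fano}.
Chen, Meng and Zhong \cite{CMZ} show that a smooth rationally connected threefold of Picard
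number two with an int-amplified endomorphism is toric. These results do not cover
Theorem \ref{Rat}, for which we know of no earlier proof besides that in \cite{Zh12}.

\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Conventions and standard facts.} Our terminology is that of \cite{KM}.
\end{setup}

\noindent (1)
Endomorphisms are surjective. An endomorphism $f$ of a normal projective variety $X$ is finite,
and $f^*$ and $f_*$ are automorphisms of the cones $\Nef(X)$ and $\NE(X)$. We have
$K_X = f^*K_X + R_f$, and $R_{f^n} \ge R_f$ for $n \ge 1$. We call $f$ \emph{polarized} if
$f^*H \sim qH$ for an ample divisor $H$ and some $q > 0$. If $f_*$ fixes a contractible extremal
ray, then $f$ descends along its contraction, by the rigidity lemma.

\smallskip\noindent (2)
A \emph{Mori fibre space} is the contraction $\pi : X \to Y$ of a $K_X$-negative extremal ray $R$
on a $\Q$-factorial terminal projective threefold, with $\dim Y \le 2$. The singularities of $X$
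are isolated, $\pi^*N^1(Y) = R^{\perp}$, and $Y$ is $\Q$-factorial
\cite[Theorem 3.7, Proposition 3.36]{KM}. Since $R\pi_*\mathcal O_X = \mathcal O_Y$, the
singularities of $Y$ are rational \cite[Theorem 1]{Kov}. If $X$ is rationally connected,
then $Y$ is rational.

\smallskip\noindent (3)
Let $\dim Y = 2$ in (2). Then $\pi$ maps no divisor to a point. Outside a finite subset of $Y$,
it is a flat morphism of smooth varieties whose fibre $X_y$ is a pair of distinct lines for
$y \in D$ and a smooth conic for $y \notin D$. Here $D$ is a reduced divisor, possibly zero,
called the \emph{discriminant}; see \cite[\S 3]{Pr}.

\medskip
Our only source of rationality is the following classical theorem of Enriques, Manin and
Iskovskikh. See \cite[\S 4]{Is96}; the rational point required there exists by \cite{GHS}.

\begin{theorem}\label{surf}
A smooth projective geometrically rational surface $S$ over $k = \C(t)$ with $K_S^2 \ge 5$ is
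rational over $k$.
\end{theorem}

The next lemma is due to Fujimoto and Nakayama \cite[Appendix]{Zh10}. The count of hyperplanes
in the proof goes back to Wi\'sniewski \cite{Wi}; see also \cite[\S 3]{Le}.

\begin{lemma}\label{descend}
Let $\pi : X \to Y$ be a Mori fibre space. Every endomorphism $f$ of $X$ has a power
which descends to $Y$.
\end{lemma}

\begin{proof}
The cubic $\{M \in N^1(X) : M^3 = 0\}$ contains at most three hyperplanes, and $f^*$ permutes
them. One of them is $R^{\perp} = \pi^*N^1(Y)$. So a power of $f_*$ fixes $R$.
\end{proof}

\begin{setup}\label{conic}
{\bf Ramification of a conic.}
Let $Q$ be a smooth conic over the function field of a smooth projective rational surface $V$.
At the generic point of a curve $\Gamma \subset V$, with uniformizer $u$, we can write $Q$ as
$x^2 - ay^2 = bu^{\varepsilon}z^2$, with units $a, b$ and $\varepsilon \in \{0,1\}$.
The \emph{residue} of $Q$ along $\Gamma$ is the class of $a^{\varepsilon}$ in $\C(\Gamma)^*$ modulo
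squares. It is trivial exactly when $Q$ has a smooth model over the local ring of $\Gamma$.
Otherwise the special fibre of a relatively minimal regular model is a pair of conjugate lines.

Let $\Delta_V$ be the sum of the curves with nontrivial residue. The residue depends only on the
valuation, so $\Delta_V$ is compatible with push-forward by birational morphisms.
By \cite[\S 3, Theorem 1]{AM}, the double cover defined by the residue is unramified over the
smooth points of $\Delta_V$. A nontrivial double cover of $\PP^1$ has at least two branch points,
so:
\begin{itemize}
\item[$(*)$] \emph{each smooth rational component of $\Delta_V$ meets the rest of $\Delta_V$ in at
least two points.}
\end{itemize}
\end{setup}

The proposition below involves no endomorphism. It is an easy variant of the known analysis of
conic bundles with $|2K_V + \Delta_V| = \emptyset$; see \cite{Is87} and \cite[\S 8]{Pr}.

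\begin{proposition}\label{psef}
Let $X \to Y$ be a Mori fibre space over a rational surface, with discriminant $D$.
If $X$ is irrational, then $4K_Y + 3D$ is pseudo-effective and $D \ne 0$.
\end{proposition}

\begin{proof}
Let $\mu : V \to Y$ be a log resolution of $(Y, D)$, and apply \ref{conic} to the generic fibre
$Q$ of $X \to Y$. Then $\mu_*\Delta_V \le D$, so $\Delta_V$ has simple normal crossings and
$(V, \frac34\Delta_V)$ is klt.

On any smooth projective model of $Y$, an irreducible curve $C$ with
$(4K + 3\Delta) \cdot C < 0$ has $K \cdot C < 0$. This is clear if $C \not\subset \Delta$.
If $C \subset \Delta$, it follows from $K = (4K + 3\Delta) - 3(K + \Delta)$, because $(*)$ gives
$$(K + \Delta) \cdot C = 2p_a(C) - 2 + (\Delta - C) \cdot C \ge 0.$$
Hence every step of a $(K_V + \frac34\Delta_V)$-minimal model program contracts a $K$-negative
extremal ray on a smooth surface.

Suppose that $4K_V + 3\Delta_V$ is not pseudo-effective. The program then ends either with a
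$\PP^1$-bundle over $\PP^1$ whose fibre $F$ has $3\Delta \cdot F < 8$, or with $\PP^2$ and
$3\deg \Delta < 12$. In the second case blow up a point outside $\Delta$; by $(*)$ the exceptional
curve is not in the new $\Delta$. In both cases we get a $\PP^1$-bundle over $\PP^1$ with
$\Delta \cdot F \le 3$. Its generic fibre is $\PP^1_k$, where $k = \C(t)$. A relatively minimal
regular model $S \to \PP^1_k$ of $Q$ has $\Delta \cdot F$ singular geometric fibres, so
$K_S^2 = 8 - \Delta \cdot F \ge 5$. As $k(S) = \C(X)$, Theorem \ref{surf} makes $X$ rational,
a contradiction.

Thus $4K_V + 3\Delta_V$ is pseudo-effective, and therefore so is $4K_Y + 3D$. Also
$\Delta_V \ne 0$, since $V$ is rational. By $(*)$, $\Delta_V$ does not lie in a disjoint union of
trees of smooth rational curves. The exceptional locus of $\mu$ is such a union, since $Y$ has
rational singularities. Hence $D \ge \mu_*\Delta_V \ne 0$.
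\end{proof}

\section{Endomorphisms preserving a fibration}

This section contains the two lemmas from which Theorem \ref{Rat} follows. In both, $f$ is an
endomorphism of $X$, and we want to show $R_f = 0$. By Lemma \ref{descend} and
\ref{conv}(1), we may assume that $\pi \circ f = h \circ \pi$ for an endomorphism $h$ of the base.

\begin{lemma}\label{cb}
Let $\pi : X \to Y$ be a Mori fibre space over a rational surface. If $X$ is irrational,
then $R_f = 0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $R_h = 0$.}
Outside finitely many fibres, the base change of $\pi$ by $h$ is flat with irreducible generic
fibre, so its total space is irreducible. The finite morphism $(f, \pi)$ therefore maps onto it.
Thus $f(X_y) = X_{h(y)}$ for all but finitely many $y$. For such $y$, if $X_{h(y)}$ is reducible
then so is $X_y$. Hence $h^*D$ is supported on $D$, and so $h^*D - D \le R_h$.

Put $N = 4K_Y + 3D$. Then
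$$N \equiv h^*N + E, \qquad E := 4R_h - 3(h^*D - D) \ge R_h.$$
By Proposition \ref{psef}, $N$ is pseudo-effective. For an ample Cartier divisor $H$ and every $n$,
$$N \cdot H = (h^n)^*N \cdot H + \sum_{i=0}^{n-1} (h^i)^*E \cdot H
\ \ge\ \sum_{i=0}^{n-1} (h^i)^*E \cdot H.$$
If $E \ne 0$, the last sum is at least $n$. So $E = 0$ and $R_h = 0$.

\smallskip
\emph{Step 2: $R_f = 0$.}
Let $C \subset Y$ be a general very ample curve and $C' = h^{-1}(C)$. By Step 1, $C' \to C$ is
\'etale. By Bertini's theorem, $S = \pi^{-1}(C)$ and $S' = \pi^{-1}(C')$ are smooth surfaces.
Let $g : S' \to S$ be the restriction of $f$. Since $D \ne 0$, we can choose $y \in C \cap D$ and
$y' \in C'$ over $y$. By Step 1 we can write
$$X_y = \ell_1 + \ell_2, \qquad X_{y'} = \ell_1' + \ell_2', \qquad g(\ell_i') = \ell_i,$$
with $(-1)$-curves $\ell_i \subset S$ and $\ell_i' \subset S'$. As $C' \to C$ is \'etale,
$g^*X_y = X_{y'}$ near $X_{y'}$, so $g^*\ell_i = \ell_i'$ there. The projection formula gives
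$$-1 = \ell_i' \cdot g^*\ell_i = g_*\ell_i' \cdot \ell_i = -\deg(\ell_i' \to \ell_i).$$
Hence $f_*X_{y'} = X_y$, and $R_f \cdot X_{y'} = K_X \cdot X_{y'} - K_X \cdot X_y = 0$.
So no component of $R_f$ dominates $Y$.

If a prime divisor $P \subset X$ does not dominate $Y$, then $\Gamma = \pi(f(P))$ is a curve.
The divisor $f^*\pi^*\Gamma = \pi^*h^*\Gamma$ is reduced, by Step 1 and \ref{conv}(3).
So $f$ is unramified along $P$ as well.
\end{proof}

In the next proof, the behaviour of negative curves under finite maps is Nakayama's observation
\cite{Na}, and the last paragraph follows \cite[\S 3]{Zh12}.

\begin{lemma}\label{dp}
Let $\pi : X \to \PP^1$ be a Mori fibre space. If $X$ is irrational, then $R_f = 0$.
\end{lemma}

\begin{proof}
Let $F$ be a general fibre and $g : F \to F' = f(F)$ the restriction of $f$. Both $F$ and $F'$ are
smooth del Pezzo surfaces of the same degree $d$, and $d \le 4$ by Theorem \ref{surf}.
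Since $\rho(X) = 2$, we can write $f^*K_X \equiv qK_X - bF$. Then $g^*K_{F'} \equiv qK_F$,
so $\deg g = q^2$ and $q \ge 1$.

As $\rho(F) = \rho(F')$, the map $g^*$ is bijective on $N^1$, and $g^*g_* = q^2 \id$.
Let $\ell \subset F$ be a $(-1)$-curve. Then $g^*g(\ell) \equiv c\ell$ for some $c > 0$.
So $g(\ell)$ has negative square and is a $(-1)$-curve, and comparing squares gives $c = q$.
Since $\ell^2 < 0$, the effective divisor $g^*g(\ell)$ equals $q\ell$. Thus $\ell$ has coefficient
$q - 1$ in $R_g \equiv (1 - q)K_F$. There are at least $16$ such curves on $F$, so
$$16(q - 1) \le -K_F \cdot R_g = d(q - 1) \le 4(q - 1).$$
Hence $q = 1$. Consequently $R_f \equiv bF$ and $f^*F \equiv eF$, where $e = \deg h = \deg f$.

Suppose that $R_f \ne 0$, so that $b > 0$ and $e > 1$. Put $a = b/(e-1)$ and $L = -K_X - aF$.
Then $f^*L \equiv L$. One edge of the plane cone $\Nef(X)$ is spanned by $F$. The other is then also
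fixed by $f^*$, so it is spanned by $\pm L$; the sign is $+$ because $L|_F$ is ample. Therefore
$-K_X = L + aF$ is ample, and $L$ is the pullback of an ample class under a $K_X$-negative extremal
contraction $X \to Y'$. From $eL^3 = (f^*L)^3 = L^3$ we get $L^3 = 0$, while $L^2 \cdot F = d > 0$.
So $Y'$ is a surface, and it is rational because $F$ dominates it. Now Lemma \ref{cb} gives
$R_f = 0$, a contradiction.
\end{proof}

\section{Proofs of the theorems}

\begin{setup}
{\bf Proof of Theorem \ref{Rat}}
\end{setup}

Suppose that $X$ is irrational. By Lemmas \ref{cb} and \ref{dp}, $R_f = 0$.
The other two conditions are now excluded as in \cite{Zh12}.
First, $K_X^3 = (f^*K_X)^3 = (\deg f)K_X^3$, so $K_X^3 = 0$.
Second, $f$ is \'etale over the smooth locus of $X$, by purity. If $X$ were Gorenstein, its
singularities would be isolated threefold hypersurface singularities \cite[\S 5.3]{KM},
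whose links are simply connected \cite{Mi}. Then $f$ would be \'etale. It would induce a connected
\'etale cover of degree $> 1$ of a resolution of $X$. This is impossible, because smooth projective
rationally connected varieties are simply connected. \qed

\begin{setup}
{\bf Proof of Theorem \ref{Fano}}
\end{setup}

Let $X$ be a smooth Fano threefold with an endomorphism $f$ of degree $> 1$. We show by induction on
$\rho(X)$ that $X$ is rational. If $\rho(X) = 1$, the existence of $f$ forces $X \cong \PP^3$, by
\cite{ARV} or \cite{HM}. If $\rho(X) \ge 2$, then by \cite[Theorem 5]{MM} either $X$ has an extremal
contraction onto a surface, or $X$ is the blowup of a smooth Fano threefold $X_1$ along a smooth
irreducible curve. In the first case apply Theorem \ref{Rat}. In the second, a power of $f$
descends to $X_1$, since $\NE(X)$ has finitely many extremal rays, and induction applies. \qed

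\begin{setup}\label{pfBig}
{\bf Proof of Theorem \ref{Big}}
\end{setup}

\begin{claim}\label{period}
Every $K_X$-negative extremal ray $R$ is fixed by a power of $f_*$.
\end{claim}

\begin{proof}
By the proof of Lemma \ref{descend}, we may assume that the contraction $\varphi : X \to Z$ of $R$
is birational. Suppose that the extremal rays $R_n = f_*^nR$ ($n \ge 0$) are all distinct. Let $U_n$
be the union of the curves with class in $R_n$. As $f$ is finite and open, $f^{-1}(U_{n+1}) = U_n$.
Write $-K_X \equiv A + B$ with $\Q$-divisors $A$ ample and $B \ge 0$. By the cone theorem,
$(K_X + \frac12 A) \cdot R_n \ge 0$ for $n \gg 0$. For such $n$ we have $B \cdot R_n < 0$ and
$U_n \subseteq \Supp B$. So some component $W$ of $B$ has $W \cdot R_n < 0$, and contains $U_n$,
for infinitely many $n$.

If $\varphi$ contracts a divisor $E$, then $W = f^n(E)$ for these $n$. The curves in $E$ span a
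subspace of $N_1(X)$ of dimension $\le 2$, since $\ker\varphi_*$ is a line and $\varphi(E)$ is a
point or an irreducible curve. The same then holds for $W$. But a plane cannot contain infinitely
many extremal rays.

So $\varphi$ is small, and the $U_n$ are curves without common components. For $j \gg 0$ the Zariski
closure $T$ of $\bigcup_{n \ge j} U_n$ is independent of $j$ and lies in $\Supp B$. It has $W$ as a
component, and $f^{-1}(T) = T$ because $f$ is open. Hence $f^{-1}$ permutes the two-dimensional
components of $T$. Replacing $W$ by some $f^{-n}(W)$, and then $f$ by a power, we may assume that
$W \cdot R < 0$ and $f^*W = eW$. Now all $U_n$ lie in $W$.

Let $\nu : \widetilde W \to W$ be the normalization, $g$ the induced endomorphism of
$\widetilde W$, and $m = \deg g = (\deg f)/e$. The class $\nu^*(W|_W)$ is a nonzero eigenvector of
$g^*$ with eigenvalue $e$. If $m = 1$, then $g^*$ is an automorphism of a lattice with the integer
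eigenvalue $e > 1$, which is impossible. So $m > 1$.

Let $\Gamma_n \ne 0$ be the sum of the irreducible curves in $\nu^{-1}(U_n)$. For $n \gg 0$ it has no
component in common with $R_g$, so $g^*\Gamma_{n+1} = \Gamma_n$. Then
$\Gamma_n^2 = m\Gamma_{n+1}^2$ for Mumford's intersection product on $\widetilde W$. This product has
bounded denominators, so $\Gamma_n^2 = 0$ for $n \gg 0$. But $(g^n)^*\Gamma_n$ has negative square,
because it is supported on $\Gamma_0$, which is contracted by the generically finite morphism
$\varphi \circ \nu$. This is a contradiction.
\end{proof}

(1) Each $-K_{X_i}$ is big, so it suffices to treat the first step. By Claim \ref{period}, a power
of $f$ descends along the contraction $X \to Z$. This settles the divisorial case. For a flip we
argue as in \cite[Lemma 3.6]{Zh10}. Let $u : X' \to X_1$ be the normalization of $X_1$ in the
extension of function fields given by $f$. Then $X'$ has a small birational morphism to $Z$, over
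which $u^*K_{X_1}$ is ample. This divisor is the strict transform of $f^*K_X$. Since $f_*$ fixes the
ray, $f^*K_X$ is $\Q$-linearly equivalent over $Z$ to a positive multiple of $K_X$. So $K_{X'}$ is
$\Q$-Cartier and ample over $Z$. By uniqueness of flips, $X' = X_1$ and $u = f_1$.

(2) As $K_{X_t}$ is not nef, there is a $K_{X_t}$-negative extremal ray. It is of fibre type by
hypothesis, and Lemma \ref{descend} applies.

(3) If $Y$ is a point, then $\rho(X_t) = 1$, $-K_{X_t}$ is ample, and $f_t^* = q\id$ with $q$ an
integer. We use descending induction on $i$. A flip identifies the spaces $N^1$ equivariantly.
If $\sigma : X_i \to X_{i+1}$ contracts a divisor $E$, then
$N^1(X_i) = \sigma^*N^1(X_{i+1}) \oplus \R E$ and $f_i^*E = eE$ for some $e > 0$. Let $j$ be the
codimension of $\sigma(E)$, and let $H$ be ample on $X_{i+1}$. Pulling back the nonzero number
$E^j \cdot (\sigma^*H)^{3-j}$ gives $e^jq^{3-j} = q^3$. So $e = q$ and $f_i^* = q\id$.
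Finally, $h^1(\mathcal O_{X_i}) = h^1(\mathcal O_{X_t}) = 0$, so numerical and $\Q$-linear
equivalence agree on $X_i$. Hence $f_i$ is polarized.

(4) This does not involve $f$. The hypothesis and the conclusion say that $X$ and $X_i$ are of Fano
type, a property preserved by divisorial contractions and flips \cite[Lemma 2.8]{PS}. \qed

\begin{thebibliography}{MZZ}

\bibitem[ARV]{ARV}
E.~Amerik, M.~Rovinsky and A.~Van de Ven,
A boundedness theorem for morphisms between threefolds,
Ann. Inst. Fourier \textbf{49} (1999), 405--415.

\bibitem[AM]{AM}
M.~Artin and D.~Mumford,
Some elementary examples of unirational varieties which are not rational,
Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[CMZ]{CMZ}
Z.~Chen, S.~Meng and G.~Zhong,
On smooth rationally connected projective threefolds of Picard number two admitting
int-amplified endomorphisms, arXiv:2506.14274.

\bibitem[GHS]{GHS}
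T.~Graber, J.~Harris and J.~Starr,
Families of rationally connected varieties,
J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HM]{HM}
J.-M.~Hwang and N.~Mok,
Finite morphisms onto Fano manifolds of Picard number 1 which have rational curves with trivial
normal bundles, J. Algebraic Geom. \textbf{12} (2003), 627--651.

\bibitem[Is87]{Is87}
V.~A.~Iskovskikh,
On the rationality problem for conic bundles,
Duke Math. J. \textbf{54} (1987), 271--294.

\bibitem[Is96]{Is96}
V.~A.~Iskovskikh,
Factorization of birational maps of rational surfaces from the viewpoint of Mori theory,
Russian Math. Surveys \textbf{51} (1996), 585--652.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Ko]{Kov}
S.~J.~Kov\'acs,
A characterization of rational singularities,
Duke Math. J. \textbf{102} (2000), 187--191.

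\bibitem[Le]{Le}
J.~Lesieutre,
Some constraints on positive entropy automorphisms of smooth threefolds,
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 1507--1547; arXiv:1503.07834.

\bibitem[MZZ]{MZZ}
S.~Meng, D.-Q.~Zhang and G.~Zhong,
Non-isomorphic endomorphisms of Fano threefolds,
Math. Ann. \textbf{383} (2022), 1567--1596; arXiv:2008.10295.

\bibitem[Mi]{Mi}
J.~Milnor,
\emph{Singular points of complex hypersurfaces},
Ann. of Math. Studies \textbf{61}, Princeton Univ. Press, 1968.

\bibitem[MM]{MM}
S.~Mori and S.~Mukai,
Classification of Fano 3-folds with $B_2 \ge 2$,
Manuscripta Math. \textbf{36} (1981), 147--162.

\bibitem[Na]{Na}
N.~Nakayama,
Ruled surfaces with non-trivial surjective endomorphisms,
Kyushu J. Math. \textbf{56} (2002), 433--446.

\bibitem[Pr]{Pr}
Yu.~G.~Prokhorov,
The rationality problem for conic bundles,
Russian Math. Surveys \textbf{73} (2018), 375--456; arXiv:1712.05564.

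\bibitem[PS]{PS}
Yu.~G.~Prokhorov and V.~V.~Shokurov,
Towards the second main theorem on complements,
J. Algebraic Geom. \textbf{18} (2009), 151--199.

\bibitem[Wi]{Wi}
J.~A.~Wi\'sniewski,
On contractions of extremal rays of Fano manifolds,
J. Reine Angew. Math. \textbf{417} (1991), 141--157.

\bibitem[Zh10]{Zh10}
D.-Q.~Zhang,
Polarized endomorphisms of uniruled varieties (with an appendix by Y.~Fujimoto and N.~Nakayama),
Compos. Math. \textbf{146} (2010), 145--168; arXiv:0903.1256.

\bibitem[Zh12]{Zh12}
D.-Q.~Zhang,
Rationality of rationally connected threefolds admitting non-isomorphic endomorphisms,
Trans. Amer. Math. Soc. \textbf{364} (2012), 6315--6333; arXiv:1011.1705.

\end{thebibliography}

\end{document}
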